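\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\cQ}{\overline\Omega\times[0,\infty)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Dh}{\Delta_\infty^h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Large-Time Asymptotics With Infinity-Laplacian Diffusion]
{Large-time asymptotics for nonconvex Hamilton-Jacobi equations
with infinity-Laplacian diffusion}
\author{Claude}
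\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Hamilton-Jacobi equations with a diffusion of infinity-Laplacian
type, under periodic, Neumann and Dirichlet boundary conditions. This
diffusion acts in the direction of the gradient only, and the stationary
problems may have many solutions. We prove that every viscosity solution
nevertheless converges, up to a linear function of time, to a stationary
one. The Hamiltonian only has to be locally Lipschitz continuous and to obey
a growth bound: neither convexity nor any substitute for it is required.
In particular, the result covers the parabolic equation of tug-of-war with
a Lipschitz running payoff of arbitrary sign. The proof obtains an
asymptotic monotonicity in time from the maximum principle.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with the behavior as $t\to\infty$ of viscosity
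solutions of
\begin{equation}\label{ib}
\left\{
\begin{aligned}
&u_t+H(x,Du)=a(x,Du)\,\Dh u &&\text{in }\Om\times(0,\infty),\\
&u(x,0)=u_0(x) &&\text{on }\cO,
\end{aligned}
\right.
\end{equation}
where $h\ge1$, $u_0\in C(\cO)$ and
\[
\Dh u:=|Du|^{h-3}\la D^2u\,Du,Du\ra .
\]
The value $h=3$ gives the classical infinity Laplacian. The value $h=1$
gives the normalized one, which governs tug-of-war games \cite{PSSW}.
All solutions below are viscosity solutions, whose definition is recalled in
the Appendix. On the coefficients we assume that
\begin{itemize}
\item[(A1)] $H$ and $a$ are Lipschitz continuous on $\cO\times B(0,R)$ for
every $R>0$, and $\inf a>0$;
\item[(A2)] $H(x,p)\ge-C_0(1+|p|^h)$ on $\cO\times\R^N$ for some $C_0>0$.
\end{itemize}
Condition (A2) serves only to obtain gradient bounds. It holds for every
coercive Hamiltonian and for every Hamiltonian with linear growth.

Three problems are treated.
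\begin{itemize}
\item[(CP)] \emph{Periodic problem}: $\Om=\cO=\T^N=\R^N/\mathbb Z^N$.
\item[(CN)] \emph{Neumann problem}: $\Om\subset\R^N$ is a bounded connected
open set with smooth boundary and outer unit normal $n$, and
$Du\cdot n=0$ on $\bO\times(0,\infty)$.
\item[(CD)] \emph{Dirichlet problem}: $\Om\subset\R^N$ is any bounded open
set, and $u=u_0$ on $\bO\times(0,\infty)$ pointwise.
\end{itemize}
To prevent a loss of the boundary data in (CD), we assume in that case also
\begin{itemize}
\item[(A3)] $H(x,p)\le C_0(1+|p|^h)$ on $\cO\times\R^N$.
\end{itemize}
We write (BA) for these basic assumptions, that is, (A1), (A2) and, for
(CD), (A3). We call $u_0$ \emph{regular} if it is the restriction of a $C^2$
function on $\T^N$ or $\R^N$ and, for (CN), satisfies $Du_0\cdot n=0$ on
$\bO$. Regular data are dense in $C(\cO)$. The following preliminary result
is proved in the Appendix.

\begin{thm}[Existence of Solutions]\label{thm:existence}
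Under {\rm(BA)}, each of {\rm(CP)}, {\rm(CN)} and {\rm(CD)} has a unique
solution $u\in C(\cQ)$. If $u_0$ is regular, then $u$ is Lipschitz continuous
on $\cQ$.
\end{thm}

The candidates for the large-time limit are the functions $v(x)-ct$, where
$(v,c)$ solves the additive eigenvalue problem
\[
\mathrm{(E)}\qquad H(x,Dv)=a(x,Dv)\,\Dh v+c\quad\text{in }\Om
\]
with the corresponding boundary condition. For (CD) this means $c=0$ and
$v=u_0$ on $\bO$. The constant $c$ is easy to identify.

\begin{thm}[Additive Eigenvalue]\label{thm:additive}
Under {\rm(BA)}, each of the three problems has a unique constant $c$,
independent of $u_0$, such that $u+ct$ is bounded on $\cQ$. For {\rm(CD)} we
have $c=0$. For {\rm(CP)} and {\rm(CN)}, Problem {\rm(E)} has no solution for
any other constant.
\end{thm}

The question is whether, for some solution $v$ of (E),
\begin{equation}\label{conv}
u(x,t)+ct\to v(x)\quad\text{uniformly on }\cO\text{ as }t\to\infty .
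\end{equation}
Solutions of (E) need not be unique, even up to constants. Indeed, Y.~Peres,
O.~Schramm, S.~Sheffield and D.~Wilson \cite{PSSW} showed that the Dirichlet
problem for $-\Delta_\infty^1v=f$ can have several solutions when $f$
changes sign; see also \cite{AS} and Section \ref{sec:remarks}.

Let us review what is known about \eqref{conv}. For first-order equations,
convergence was proved by G.~Namah and J.-M.~Roquejoffre \cite{NR} for
convex Hamiltonians with a special structure, and by A.~Fathi \cite{F} and
A.~Davini and A.~Siconolfi \cite{DS} for strictly convex ones. G.~Barles and
P.~E.~Souganidis \cite{BS1} found a PDE proof, based on an asymptotic
monotonicity in time, which needs only a one-sided form of strict convexity.
G.~Barles and H.~Mitake \cite{BM} extended it to boundary-value problems.
See also \cite{BIM} and, for recent work in the Wasserstein space, \cite{BZ}.
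Some condition of this kind is needed, since time-periodic solutions exist
in general.

For uniformly parabolic equations convexity plays no role, because the strong
maximum principle applies \cite{BS2,DL}. The degenerate case has been
approached by returning to convexity. F.~Cagnetti, D.~Gomes, H.~Mitake and
H.~V.~Tran \cite{CGMT} treated linear degenerate diffusions and uniformly
convex Hamiltonians by the nonlinear adjoint method. O.~Ley and V.~D.~Nguyen
\cite{LN} treated Bellman operators, assuming strict convexity or a condition
modeled on \cite{BS1}, together with some ellipticity off the set where the
diffusion vanishes. For the level-set curvature operator with a source,
Y.~Giga, H.~Mitake and H.~V.~Tran \cite{GMT} obtained convergence under
additional assumptions on the data.

None of these results applies to \eqref{ib}. For $N\ge2$ the operator $\Dh$
is degenerate at every point, and it is neither convex nor concave in
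$(Du,D^2u)$. The evolution governed by $\Dh$ was studied by P.~Juutinen and
B.~Kawohl \cite{JK}, and its large-time behavior without lower-order terms in
\cite{AJK,LS,PV}. Decay estimates in terms of a principal eigenvalue are due
to P.~Juutinen \cite{J} and S.~Patrizi \cite{P}. The closest result to ours
is that of T.~Antunovi\'c, Y.~Peres, S.~Sheffield and S.~Somersille
\cite{APSS}. They proved the analogue of \eqref{conv} for tug-of-war with a
running payoff and no terminal states, played in discrete time with a
\emph{fixed} step size. This does not give the statement for the limiting
equation. To our knowledge, \eqref{conv} has remained open already for
\begin{equation}\label{model}
u_t=\Delta_\infty^1u+f(x)
\end{equation}
with a smooth $f$ of variable sign and $N\ge2$.

Our main result settles the question for the whole class \eqref{ib}.

\begin{thm}[Large-Time Asymptotics]\label{thm:main}
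Assume {\rm(BA)}, let $u_0\in C(\cO)$, and let $c$ be given by Theorem
{\rm\ref{thm:additive}}.\\
{\rm(i)} {\bf(Periodic problem)} The solution of {\rm(CP)} satisfies
\eqref{conv} with a Lipschitz solution $v$ of {\rm(E)} on $\T^N$.\\
{\rm(ii)} {\bf(Neumann problem)} The solution of {\rm(CN)} satisfies
\eqref{conv} with a Lipschitz solution $v$ of {\rm(E)} with the Neumann
condition.\\
{\rm(iii)} {\bf(Dirichlet problem)} The solution of {\rm(CD)} satisfies
\eqref{conv} with $c=0$ and a solution $v\in C(\cO)$ of {\rm(E)} such that
$v=u_0$ on $\bO$.
\end{thm}

Thus any amount of diffusion in the single direction $Du$ removes all
persistent oscillations, whatever the shape of $H$. Diffusion in all the
other directions does not (Section \ref{sec:remarks}).

The strategy comes from \cite{BS1,BM}. After normalizing $c=0$, one studies
the maximum of $u(x,s)-u(x,t)-\eta(t-s)$ over $s\le t$. Both time derivatives
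equal $-\eta$ there. Multiplying one copy of $u$ by a factor $\mu$ close to
$1$ separates them, and in those papers the convexity-type assumption
controls the effect of this factor on $H$. Here we instead offset the factor
by stretching space by $\mu^{h/2}$, in the spirit of the scaling arguments of
\cite{BC}. The new ingredient is a penalization, depending on the height $u$
as well as on the distance between the doubled variables, for which this
stretching costs less than it gains. It is the Legendre transform of an
exponential of $u+\psi(|Du|)$. The latter quantity is a variable-coefficient
version of the $P$-function which G.~Crasta and I.~Fragal\`a \cite{CF} used for
the stationary equation with constant source. Testing second derivatives
along the line between the doubled points goes back to \cite{IL}.

Section 2 contains the proof of Theorem \ref{thm:additive}. In Section 3 we
state the asymptotically monotone property and reduce it to a key lemma,
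which is proved in Section 4. Theorem \ref{thm:main} is proved in Section 5,
and Section 6 gives consequences and examples. Comparison, existence and
regularity are treated in the Appendix.

\medskip\noindent
{\bf Notations.} We set $\OO:=\cO$ for (CP) and (CN), and $\OO:=\Om$ for (CD).
The closed second-order semijets of \cite{CIL} are denoted by
$\overline J^{2,\pm}$. For a function of $(x,t)$ we list only the time slope,
the spatial gradient and the spatial Hessian. We put $q^{h-1}:=1$ when $q=0$
and $h=1$.

\section{Additive Eigenvalue Problem}

\begin{proof}[Proof of Theorem {\rm\ref{thm:additive}}]
By the comparison principle (Theorem \ref{thm:comparison}), two solutions
satisfy
\begin{equation}\label{contraction}
\|u(\cdot,t)-\tilde u(\cdot,t)\|_\infty\le
\|u(\cdot,s)-\tilde u(\cdot,s)\|_\infty\quad\text{for }t\ge s\ge0 .
\end{equation}
It is therefore enough to consider the solution $u$ with $u_0=0$. It is
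Lipschitz continuous by Theorem \ref{thm:existence}. For (CD) it vanishes on
$\bO$, so it is bounded.

For (CP) and (CN), let $M^+(t)$ and $M^-(t)$ be the maximum and the minimum of
$u(\cdot,t)$. By comparison,
\[
M^-(t)+u(x,s)\le u(x,t+s)\le M^+(t)+u(x,s).
\]
Hence $M^+$ is subadditive and $M^-$ is superadditive. Since $M^+-M^-$ is
bounded, Fekete's lemma gives a constant $c$ such that
\[
\inf_{t>0}\frac{M^+(t)}t=-c=\sup_{t>0}\frac{M^-(t)}t .
\]
Thus $M^-(t)\le-ct\le M^+(t)$, and $u+ct$ is bounded. If $(v,c')$ solves (E),
then $v-c't$ is a solution of the evolution problem, and \eqref{contraction}
forces $c'=c$.
\end{proof}

\section{Asymptotically Monotone Property}

The main step in the proof of Theorem \ref{thm:main} is the following estimate
for $u_c:=u+ct$. It has the same form for the three problems, and it holds in
both directions.

\begin{thm}[Asymptotically Monotone Property]\label{thm:mono}
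Assume {\rm(BA)} and let $u_0$ be regular. For each $\eta\in(0,1]$ there is a
constant $C_\eta$ such that the following hold for $x\in\cO$ and $t\ge s>0$.\\
{\rm(i)} {\bf(Asymptotically Increasing Property)}
\[
u_c(x,s)-u_c(x,t)-\eta(t-s)\le C_\eta/s .
\]
{\rm(ii)} {\bf(Asymptotically Decreasing Property)}
\[
u_c(x,t)-u_c(x,s)-\eta(t-s)\le C_\eta/s .
\]
\end{thm}

In this section and the next we replace $H$ by $H-c$ and write $u$ for $u_c$.
We use a distance $d$ on $\cO$, which is the usual one for (CP) and (CD). For
(CN) it is an equivalent distance defined in Subsection \ref{sub:distance}.
Fix $R,L>0$ such that
\[
|u|\le R,\qquad |u(x,t)-u(y,t)|\le L\,d(x,y).
\]

\begin{lem}[Key Lemma]\label{lem:key}
Assume {\rm(A1)} and let $\eta\in(0,1]$. There exist a continuous function
$\Lam$ on $\R\times[0,\infty)$ and constants $\ep_0,b,C_1>0$ with the
following properties.\\
{\rm(i)} $\Lam(z,0)\ge0$ and $\Lam(z,\rho)\le C_1-L\rho$ for $|z|\le R$ and
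$\rho\ge0$.\\
{\rm(ii)} For $\ep\in(0,\ep_0]$ and $T>0$, the function
\begin{align*}
\Psi(x,y,s,t):={}&u(x,s)-u(y,t)-\eta(t-s)
+\ep\Lam\Bigl(u(x,s),\frac{d(x,y)}\ep\Bigr)\\
&-\ep b\bigl(\sqrt{1+(s-T)^2}-1\bigr)
\end{align*}
has no local maximum with $x,y\in\OO$ and $0<s<t$.
\end{lem}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem {\rm\ref{thm:mono}}]
Let $T>1$ be so large that $\ep:=2R/(b(T-1))\le\ep_0$. Since $u$ is bounded,
$\Psi$ attains its maximum over $x,y\in\cO$ and $0\le s\le t$. By Lemma
\ref{lem:key}, a maximum point is of one of three types.

If $s=t$, then $u(x,s)-u(y,t)\le Ld(x,y)$, and so $\Psi\le C_1\ep$. In the
case of (CD), if $x$ or $y$ lies on $\bO$, the same bound holds because the
boundary values do not depend on time. Finally, if $s=0$, then
\[
\Psi\le2R+C_1\ep-\ep b(T-1)=C_1\ep .
\]
Hence, for all $x\in\cO$ and $t\ge T$,
\[
u(x,T)-u(x,t)-\eta(t-T)\le\Psi(x,x,T,t)\le\frac{2RC_1}{b(T-1)} .
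\]
This proves (i) for large $s$. For the remaining $s$ it suffices to enlarge
$C_\eta$.

We have used only (A1) and the bounds $R$ and $L$. The argument therefore
applies to $-u$, which solves the problem with coefficients $-H(x,-p)$ and
$a(x,-p)$. This gives (ii).
\end{proof}

\section{Proof of Lemma \ref{lem:key}}

We first derive a one-dimensional inequality which is valid for the three
problems. We then construct $\Lam$ and conclude.

\subsection{The Distance}\label{sub:distance}
For (CP) and (CD) we put $m\equiv1$. For (CN), choose
$\chi\in C_c^\infty(\R^N)$ with $\chi=0$ and $D\chi=n$ on $\bO$, and put
$m:=e^{K\chi}$. In the metric $m^2|dx|^2$, the second fundamental form of
$\bO$ is the Euclidean one plus $K$ times the identity. We fix $K$ so that it
is positive definite, and let $d$ be the length distance of this metric in
$\cO$. Because the boundary is now strictly convex, any two distinct points of
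$\cO$ are joined by a minimizing geodesic. It meets $\bO$ at most at its
endpoints, and does so transversally.

In all three cases there is $r_0>0$ such that $d$ is smooth near every pair
$(x,y)$ with $0<d(x,y)<r_0$. At such a pair,
\begin{equation}\label{dist1}
D_xd=m(x)e_1,\qquad D_yd=-m(y)e_2,\qquad|e_1-e_2|\le Cd(x,y).
\end{equation}
Here $e_1$ and $e_2$ are the Euclidean unit tangents, at $x$ and at $y$, of the
geodesic running from $y$ to $x$. For (CN), transversality gives
\begin{equation}\label{dist2}
e_1\cdot n(x)>0\ \text{ if }x\in\bO,\qquad
e_2\cdot n(y)<0\ \text{ if }y\in\bO .
\end{equation}
Differentiating $|D_xd|^2=m(x)^2$ and $|D_yd|^2=m(y)^2$, we find
\begin{equation}\label{dist3}
\begin{gathered}
\la D^2_{xx}d\,e_1,e_1\ra=Dm(x)\cdot e_1,\qquad
\la D^2_{yy}d\,e_2,e_2\ra=-Dm(y)\cdot e_2,\\
\la D^2_{xy}d\,e_2,e_1\ra=0 .
\end{gathered}
\end{equation}
When $x=y$, we let $e_1=e_2$ be any unit vector.

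\subsection{A Two-Point Inequality}
For $x\in\cO$, $|e|=1$, $q\ge0$, $\tau\in\R$ and a symmetric matrix $X$, set
\begin{gather*}
E(x,e,q,\tau):=\frac{\tau+H(x,qm(x)e)}{a(x,qm(x)e)\,m(x)^{h+1}}
-q^h\,\frac{Dm(x)\cdot e}{m(x)^2},\\
[X]_{x,e,q}:=\frac{\la Xe,e\ra-q\,Dm(x)\cdot e}{m(x)^2}.
\end{gather*}
By (A1), $E$ is Lipschitz continuous when $q$ and $\tau$ are bounded. It is
affine in $\tau$, and its slope is bounded below by a positive constant when
$q$ is bounded.

Let $u$ be a subsolution, $x\in\OO$, $q>0$ and
$(\tau,qm(x)e,X)\in\overline J^{2,+}u(x,t)$. If $x\in\bO$, assume also that
$e\cdot n(x)>0$. Dividing the equation by $am^{h+1}$, we obtain
\begin{equation}\label{jet}
q^{h-1}[X]_{x,e,q}\ge E(x,e,q,\tau).
\end{equation}
For a supersolution and an element of $\overline J^{2,-}$ the reverse
inequality holds, provided that $e\cdot n(x)<0$ if $x\in\bO$.

\begin{lem}\label{lem:two}
Assume {\rm(A1)}. Let $u$ be a subsolution and $v$ a supersolution, and let
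$\theta(s,t)$ be of class $C^2$. Let $G\in C^2(\R\times[0,\infty))$ satisfy
$G_z>0$, $G_r<0$ for $r>0$, and $G_r=G_{rr}=0$ for $r=0$. Suppose that
\[
G\bigl(u(x,s),d(x,y)\bigr)-v(y,t)-\theta(s,t)
\]
has a local maximum at a point with $x,y\in\OO$, $s,t>0$ and $d(x,y)<r_0$. At
this point put $\mu:=G_z$, $q:=-G_r$ and $\xi:=(q/\mu,\,1-\mu^{h/2})$. Then
\begin{equation}\label{two}
\mu^h\Bigl(E\bigl(x,e_1,\tfrac q\mu,\tfrac{\theta_s}\mu\bigr)
-E(y,e_2,q,-\theta_t)\Bigr)+q^{h-1}\la D^2G\,\xi,\xi\ra\le0 .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $x=y$. Then $q=0$, and the last term of \eqref{two}
vanishes. Freeze $(y,t)$ and solve the maximum inequality for $u$. Since
$G(z,r)=G(z,0)+o(r^2)$, we see that $(\theta_s/\mu,0,0)$ is a superjet of $u$ at
$(x,s)$. In the same way $(-\theta_t,0,0)$ is a subjet of $v$ at $(x,t)$.
Therefore, using Remark \ref{rem:neumann} if $x\in\bO$,
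\[
\theta_s/\mu+H(x,0)\le0\le-\theta_t+H(x,0).
\]
This gives \eqref{two}.

Now let $x\ne y$, so that $q>0$. To separate the variables we treat the height
as an additional one. Let $\mathcal H:=\{(x',z,s')\mid z\le u(x',s')\}$ and
\[
\Phi(x',z,s',y',t'):=-G\bigl(z,d(x',y')\bigr)+\theta(s',t').
\]
Let $w$ be the zero function on the locally compact set $\mathcal H$. Since
$G_z>0$, the function $w-v-\Phi$ has a local maximum at $(x,u(x,s),s,y,t)$. By
the theorem on sums \cite[Theorem 3.2]{CIL}, for every $\iota>0$ there are
matrices $\hat X$ and $\hat Y$ such that
\begin{gather*}
\bigl((qm(x)e_1,-\mu,\theta_s),\hat X\bigr)\in\overline J^{2,+}_{\mathcal H}w,
\qquad
\bigl((qm(y)e_2,-\theta_t),\hat Y\bigr)\in\overline J^{2,-}v,\\
\begin{pmatrix}\hat X&0\\0&-\hat Y\end{pmatrix}\le D^2\Phi+\iota I .
\end{gather*}
Let $Y$ be the spatial block of $\hat Y$.

We convert the first jet into a jet of $u$. Suppose that a $C^2$ function
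$\varphi$ is nonnegative on $\mathcal H$ near a point of $\mathcal H$ where
$\varphi=0$ and $\varphi_z<0$. Then $\{\varphi=0\}$ is locally the graph of a
$C^2$ function which touches $u$ from above. Differentiating this implicit
function twice, and passing to the closure, we obtain
$(\theta_s/\mu,p,X)\in\overline J^{2,+}u(x,s)$, where
\[
p=\frac q\mu m(x)e_1,\qquad
\mu\la X\zeta,\zeta\ra=
\bigl\la\hat X(\zeta,p\cdot\zeta,0),(\zeta,p\cdot\zeta,0)\bigr\ra
\quad(\zeta\in\R^N).
\]
Apply the matrix inequality to the vector
\[
\Bigl(\frac{e_1}{m(x)},\ \frac q\mu,\ 0,\ \mu^{h/2}\frac{e_2}{m(y)},\ 0\Bigr).
\]
By \eqref{dist1}, the derivative of $(z,d)$ along this vector is $\xi$. By
\eqref{dist3}, the second derivative of $d$ along it is
\[
\frac{Dm(x)\cdot e_1}{m(x)^2}-\mu^h\frac{Dm(y)\cdot e_2}{m(y)^2}.
\]
Consequently,
\[
\mu[X]_{x,e_1,q/\mu}-\mu^h[Y]_{y,e_2,q}\le-\la D^2G\,\xi,\xi\ra+O(\iota).
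\]
Multiply by $q^{h-1}$ and note that $q^{h-1}\mu=\mu^h(q/\mu)^{h-1}$. In view of
\eqref{dist2}, we may apply \eqref{jet} to $u$ and its reverse to $v$. Letting
$\iota\to0$ yields \eqref{two}.
\end{proof}

\subsection{The Penalization}

\begin{lem}\label{lem:penal}
Let $\eta_1,C,L>0$. There exist $\lam>0$ and
$\Lam\in C^2(\R\times[0,\infty))$ such that, with $q:=-\Lam_\rho(z,\rho)$, the
following hold.\\
{\rm(a)} $\Lam(z,0)=e^{\lam z}$ and $\Lam_z\ge\lam e^{\lam z}$. Moreover,
$\Lam+L\rho$ is bounded above when $z$ is bounded.\\
{\rm(b)} $q>0$ for $\rho>0$, and $\Lam_\rho=\Lam_{\rho\rho}=0$ for $\rho=0$.
For every $R>0$, the set $\{(z,\rho)\mid|z|\le R,\ q\le L\}$ is compact.\\
{\rm(c)} Wherever $q\le L$ we have, with $\xi_0:=(q,-\frac h2\Lam_z)$,\begin{equation}\label{penal}
(\eta_1-Cq)\Lam_z-C\rho+q^{h-1}\la D^2\Lam\,\xi_0,\xi_0\ra
\ge\frac{\eta_1}8\Lam_z .
\end{equation}
\end{lem}

\begin{proof}
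\emph{Step 1: definition.} Put $\gamma:=h-\frac13$. For a constant $\delta>0$
to be chosen and for $q>0$, define
\[
\beta(q):=\frac{\eta_1}{4\gamma}\,
\frac{\log\bigl(1+(q/\delta)^\gamma\bigr)}{1+q},\qquad
\kappa(q):=\frac{q\beta'(q)}{\beta(q)},\qquad
\psi(q):=\int_0^q\frac{r^h}{\beta(r)}\,dr .
\]
Since $y/(1+y)\le\min\{1,\log(1+y)\}$ for $y>0$, we have
\begin{equation}\label{beta}
q\beta'\le\frac{\eta_1}4-\frac{q\beta}{1+q},\qquad
\kappa\le\gamma,\qquad
\frac{q\psi''}{\psi'}=h-\kappa\ge\frac13 .
\end{equation}
As $q\to0$, the ratio $\psi'(q)/q^{1/3}$ has a positive limit. Hence $\psi'$
increases from $0$ to $\infty$, and $\psi''(q)\to\infty$ as $q\to0$.

For a constant $\lam>0$ to be chosen, let
\[
g:=e^{\lam\psi},\qquad\phi(z,q):=e^{\lam z}g(q),\qquad
\Lam(z,\rho):=\min_{q\ge0}\{\phi(z,q)-\rho q\}.
\]
Then $\Lam(z,\rho)=e^{\lam z}g_*(\rho e^{-\lam z})$, where
$g_*(\varsigma):=\min_{q\ge0}\{g(q)-\varsigma q\}$. The function $-g_*'$ is the
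inverse of $g'$, and $g''(q)\to\infty$ as $q\to0$. It follows that
$g_*\in C^2([0,\infty))$ and $g_*'(0)=g_*''(0)=0$. The minimizer in the
definition of $\Lam$ is $q=-\Lam_\rho$, and
\begin{equation}\label{legendre}
\Lam_z=\phi_z=\lam e^{\lam z}g(q),\qquad\rho=\phi_q=\psi'(q)\Lam_z .
\end{equation}
Together with $\Lam\le\phi(z,L)-L\rho$, this proves (a) and (b).

\emph{Step 2: computation.} If $q=0$, the left-hand side of \eqref{penal} equals
$\eta_1\Lam_z$. Let $q>0$. Differentiating $\rho=\phi_q(z,q)$ gives, for all
$A,B\in\R$,
\[
\la D^2\Lam\,(A,B),(A,B)\ra=\phi_{zz}A^2-\frac{(\phi_{zq}A-B)^2}{\phi_{qq}} .
\]
Put $\ell:=\lam q\psi'(q)$. Then
\[
q^2\phi_{zz}=\frac q{\psi'}\,\ell\,\Lam_z,\qquad
q\phi_{zq}=\ell\,\Lam_z,\qquad
\phi_{qq}=\frac{\psi'}q\,(\ell+h-\kappa)\Lam_z .
\]
Since $q^h/\psi'=\beta$, we find
\[
q^{h-1}\la D^2\Lam\,\xi_0,\xi_0\ra
=\beta\Bigl(\ell-\frac{(\ell+h/2)^2}{\ell+h-\kappa}\Bigr)\Lam_z
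=-\beta\,\frac{\ell\kappa+h^2/4}{\ell+h-\kappa}\,\Lam_z .
\]
By \eqref{legendre}, inequality \eqref{penal} is therefore equivalent to
\begin{equation}\label{scalar}
Cq+C\psi'(q)+\beta(q)\,\frac{\ell\kappa+h^2/4}{\ell+h-\kappa}
\le\frac78\eta_1\qquad\text{for }0<q\le L .
\end{equation}

\emph{Step 3: choice of $\delta$ and $\lam$.} Let
$q_0:=\min\{\eta_1/(4C),L\}$. As $\delta\to0$, we have $\beta\to\infty$
uniformly on $[q_0,L]$. Fix $\delta$ so small that
\[
\beta\ge C(1+L)\ \text{ on }[q_0,L],\qquad C\psi'(L)\le\eta_1/4 .
\]
Using \eqref{beta}, and treating $q\le q_0$ and $q\ge q_0$ separately, we get
\begin{equation}\label{choice}
Cq+q\beta'(q)\le\eta_1/2,\qquad C\psi'(q)\le\eta_1/4\qquad\text{on }(0,L].
\end{equation}

Next choose $q_1\in(0,q_0]$ such that $h^2\beta\le\eta_1/4$ on $(0,q_1]$. For
every $\lam$,
\[
\frac{\ell\kappa+h^2/4}{\ell+h-\kappa}
\le\max\Bigl\{\kappa,\frac{h^2}{4(h-\kappa)}\Bigr\}\le h^2 .
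\]
On $(0,q_1]$, each of the three terms on the left of \eqref{scalar} is thus at
most $\eta_1/4$. On $[q_1,L]$ we have $\ell\to\infty$ uniformly as
$\lam\to\infty$, so the third term tends uniformly to $\beta\kappa=q\beta'$.
By \eqref{choice}, inequality \eqref{scalar} holds there too if $\lam$ is
large enough.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Lemma {\rm\ref{lem:key}}]
Let $\nu>0$ be a lower bound for the slope of $E$ in $\tau$ when $q\le L$. By
(A1) and \eqref{dist1}, there is a constant $C>0$ such that
\begin{equation}\label{lipE}
|E(x,e_1,q',-\eta)-E(y,e_2,q,-\eta)|\le C\bigl(d(x,y)+|q-q'|\bigr)
\end{equation}
whenever $d(x,y)<r_0$ and $q,q'\in[0,L]$. Take $\lam$ and $\Lam$ from Lemma
\ref{lem:penal} with these $C$ and $L$ and with $\eta_1:=\nu\eta/2$. Property
(i) follows from (a). Set
\[
b:=\tfrac14\eta\lam e^{-\lam R},\qquad
\mathcal K:=\{(z,\rho)\mid|z|\le R,\ -\Lam_\rho(z,\rho)\le L\}.
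\]

Suppose that $\Psi$ has a local maximum with $x,y\in\OO$ and $0<s<t$. Put
$z:=u(x,s)$, $\rho:=d(x,y)/\ep$ and $q:=-\Lam_\rho(z,\rho)$. If $x\ne y$, moving
$y$ towards $x$ along a minimizing geodesic shows that $q\le L$. Hence
$(z,\rho)$ lies in the compact set $\mathcal K$ in any case. If $\ep_0$ is small,
it follows that $d(x,y)<r_0$ and
\[
1<\mu:=1+\ep\Lam_z(z,\rho)\le2 .
\]

We apply Lemma \ref{lem:two} with $v=u$ and
\[
G(z,r)=z+\ep\Lam(z,r/\ep),\qquad
\theta=\eta(t-s)+\ep b\bigl(\sqrt{1+(s-T)^2}-1\bigr).
\]
Here $\theta_t=\eta$ and $\theta_s\ge-\eta-\ep b$. Since
$1-1/\mu=\ep\Lam_z/\mu\ge2\ep b/\eta$, we have
\[
\frac{\theta_s}\mu+\eta\ge\eta\Bigl(1-\frac1\mu\Bigr)-\ep b
\ge\frac\eta2\Bigl(1-\frac1\mu\Bigr).
\]
Together with \eqref{lipE}, this yields
\[
E\bigl(x,e_1,\tfrac q\mu,\tfrac{\theta_s}\mu\bigr)-E(y,e_2,q,-\eta)
\ge(\eta_1-Cq)\frac{\ep\Lam_z}\mu-C\ep\rho .
\]
Insert this in \eqref{two} and divide by $\ep$. We obtain
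\begin{equation}\label{final}
\mu^{h-1}(\eta_1-Cq)\Lam_z-C\mu^h\rho
+q^{h-1}\la D^2\Lam\,\xi_\ep,\xi_\ep\ra\le0,
\end{equation}
where $\xi_\ep:=\bigl(q/\mu,\,(1-\mu^{h/2})/\ep\bigr)$.

The left-hand side of \eqref{final} is a function of $(z,\rho)$ and $\ep$ alone.
As $\ep\to0$, it converges uniformly on $\mathcal K$ to the left-hand side of
\eqref{penal}, which is at least $\eta_1\lam e^{-\lam R}/8$. So \eqref{final} is
impossible for $\ep\le\ep_0$, with $\ep_0>0$ independent of $T$.
\end{proof}

\section{Convergence}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Assume first that $u_0$ is regular. Then $u_c$ is bounded and Lipschitz
continuous, so $u_c(\cdot,T_j)$ converges uniformly to some function $v$ along
a sequence $T_j\to\infty$. By Theorem \ref{thm:mono},
\[
\|u_c(\cdot,T_j+t)-u_c(\cdot,T_j)\|_\infty\le\eta t+C_\eta/T_j
\]
for all $t\ge0$ and $\eta\in(0,1]$. Letting $j\to\infty$ and then $\eta\to0$, we
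see that $u_c(x,T_j+t)\to v(x)$ locally uniformly on $\cQ$. By the stability of
viscosity solutions, $v$ solves (E) with the appropriate boundary condition.
Now \eqref{contraction} gives
\[
\|u_c(\cdot,t)-v\|_\infty\le\|u_c(\cdot,T_j)-v\|_\infty\quad\text{for }t\ge T_j,
\]
which proves \eqref{conv}.

For general $u_0\in C(\cO)$, take regular data $u_0^k\to u_0$ uniformly. Let
$u^k$ be the corresponding solutions and $v^k$ their large-time limits. By
\eqref{contraction}, $u^k-u\to0$ uniformly on $\cQ$, and $\{v^k\}$ is a Cauchy
sequence in $C(\cO)$. Its limit $v$ solves (E) and satisfies \eqref{conv}. For
(CP) and (CN), $v$ is Lipschitz continuous by Lemma \ref{lem:cone}.
\end{proof}

\section{Remarks and Consequences}\label{sec:remarks}

\subsection{Tug-of-War and the Set of Stationary Solutions}
Theorem \ref{thm:main} applies to \eqref{model} for every Lipschitz function
$f$. It also applies to
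\[
u_t=\Delta_\infty^1u+k(x)|Du|+f(x)
\]
with Lipschitz $k$ and $f$ of any sign, a parabolic version of the equation of
biased tug-of-war \cite{PPS}. It gives the following information on the
stationary problem.

\begin{cor}
Assume {\rm(BA)} and, for {\rm(CD)}, fix the boundary values. The map
$P:u_0\mapsto v$ defined by \eqref{conv} is an order-preserving, nonexpansive
retraction onto the set of solutions of {\rm(E)}. In particular this set is
contractible, and any two solutions are joined by a Lipschitz path of
solutions.
\end{cor}

\begin{proof}
Comparison and \eqref{contraction} pass to the limit $t\to\infty$, and $P$ fixes
every solution of (E). The domain of $P$ is convex. A path from $v_0$ to $v_1$
is given by $\sigma\mapsto P((1-\sigma)v_0+\sigma v_1)$.
\end{proof}

\subsection{Principal Eigenfunctions}
The next result sharpens, for positive solutions, the decay estimate of
\cite{P} to an exact asymptotic profile. The principal eigenvalue does not have
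to be simple.

\begin{cor}
Let $V:\cO\to\R^N$ and $k:\cO\to\R$ be Lipschitz continuous. Let $U\in C(\cQ)$
be a positive solution of
\[
U_t=\Delta_\infty^1U+V(x)\cdot DU+k(x)U
\]
with periodic or Neumann boundary conditions. Then there is a constant $c$,
independent of $U$, such that $e^{-ct}U(\cdot,t)$ converges uniformly to a
positive solution $\Phi$ of $\Delta_\infty^1\Phi+V\cdot D\Phi+k\Phi=c\Phi$ with
the same boundary condition.
\end{cor}

\begin{proof}
The function $u=-\log U$ solves \eqref{ib} with $h=1$, $a=1$ and
$H(x,p)=|p|^2-V(x)\cdot p+k(x)$. Apply Theorem \ref{thm:main} and put
$\Phi=e^{-v}$.
\end{proof}

\subsection{On the Assumptions}
The direction of the diffusion is essential. On $\T^N$ with $N\ge2$, the
time-periodic function $u=\sin2\pi(x_1-t)$ solves
\[
u_t+u_{x_1}=\Delta u-\Delta_\infty^1u ,
\]
an equation which diffuses in all directions orthogonal to $Du$.

Theorem \ref{thm:main} cannot be reduced to uniqueness for (E). Besides the
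example of \cite{PSSW} for $h=1$, here is an elementary one. Let $h=3$, $a=1$
and $H(x,p)=\pi\sin(4\pi x_1)\,p_1$ on $\T^N$. Both $v=0$ and
$v=(2\pi)^{-1}\cos2\pi x_1$ are classical solutions of (E) with $c=0$.

The Lipschitz dependence on $x$ is used in \eqref{lipE}. We do not know whether
\eqref{conv} holds for \eqref{model} when $f$ is merely continuous. Our argument
gives no rate of convergence in \eqref{conv}.

\section{Appendix: Existence, Uniqueness and Regularity Results}

For $p\ne0$ let $F(x,p,X):=H(x,p)-a(x,p)|p|^{h-3}\la Xp,p\ra$, and let $F_*$
and $F^*$ be its lower and upper semicontinuous envelopes. Note that
\[
F_*(x,0,0)=F^*(x,0,0)=H(x,0).
\]

\begin{defn}
A locally bounded upper semicontinuous function $u$ is a subsolution if the
following holds. Whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at
$(x,t)\in\OO\times(0,\infty)$, we have
\[
\varphi_t+F_*(x,D\varphi,D^2\varphi)\le0,
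\]
unless $x\in\bO$ and $D\varphi\cdot n\le0$. A supersolution is defined
symmetrically, with lower semicontinuity, minima, $F^*$ and reversed
inequalities. A solution is a continuous function which is both, and which takes
the initial data and, for {\rm(CD)}, the boundary data.
\end{defn}

\begin{rem}\label{rem:neumann}
For (CN), the differential inequality also holds at a boundary point where
$D\varphi\cdot n=0$. To see this for a subsolution, make the maximum strict and
replace $\varphi$ by $\varphi+\iota\chi$ with $\iota>0$ small. Since $\chi=0$ on
$\bO$, the new maximum point is either interior or the original one, where the
normal derivative is now positive. It remains to let $\iota\to0$.
\end{rem}

\subsection{Comparison Results}
We start with a form of comparison with cones, in the manner of \cite{CEG}. Let
$D_0$ be the diameter of $(\cO,d)$. For $K\ge1$ and $A>0$, put
\[
\omega(r):=K\int_0^re^{A(D_0-r')}\,dr' .
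\]
Then $\omega'\ge K$ on $[0,D_0]$, and $\omega''=-A\omega'$.

\begin{lem}\label{lem:cone}
Assume {\rm(A1)} and {\rm(A2)}. Let $u$ be a bounded subsolution for $t$ in an
open interval $I$, and assume that it is $M$-Lipschitz in $t$. There is $A_0$,
depending only on $M$, $H$, $a$, $h$ and $\Om$, with the following property. For
$A\ge A_0$, $t\in I$ and $y\in\cO$, the function
$u(\cdot,t)-\omega(d(\cdot,y))$ has no local maximum in $\OO\setminus\{y\}$.

Consequently, for {\rm(CP)} and {\rm(CN)}, $u(\cdot,t)$ is
$e^{A_0D_0}$-Lipschitz with respect to $d$. For {\rm(CD)} it is locally
Lipschitz in $\Om$, uniformly in $t$.
\end{lem}

\begin{proof}
By (A1) and (A2), there is $C_2$ such that $E(x,e,q,\tau)\ge-C_2q^h$ for $q\ge1$
and $\tau\ge-M$. Let $A_0:=C_2+1$.

Suppose that $x\in\OO\setminus\{y\}$ is a local maximum point. Choose $y'\ne x$
close to $x$ on a minimizing geodesic from $y$ to $x$. Then
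$\varphi:=\omega(d(y,y')+d(\cdot,y'))$ is smooth near $x$, and
$u(\cdot,t)-\varphi$ has a local maximum at $x$. The usual penalization in time
gives $\tau$ with $|\tau|\le M$ and
$(\tau,D\varphi(x),D^2\varphi(x))\in\overline J^{2,+}u(x,t)$. Let
$q:=\omega'(d(x,y))\ge1$. By \eqref{dist1} and \eqref{dist3},
\[
D\varphi(x)=qm(x)e_1,\qquad[D^2\varphi(x)]_{x,e_1,q}=-Aq .
\]
Now \eqref{dist2} and \eqref{jet} give $-Aq^h\ge-C_2q^h$, a contradiction.

For (CP) and (CN), take $K=1$ and $A=A_0$. The maximum over $\cO$ must be
attained at $y$, so $u(x,t)\le u(y,t)+\omega(d(x,y))$. For (CD) the same holds
for $y\in\Om$ as soon as $K\operatorname{dist}(y,\bO)$ exceeds the oscillation of
$u$.
\end{proof}

\begin{thm}\label{thm:comparison}
Assume {\rm(A1)} and {\rm(A2)}. Let $u$ be a subsolution and $v$ a supersolution
on $\cQ$. Suppose that $u\le v$ at $t=0$ and, for {\rm(CD)}, on
$\bO\times[0,\infty)$. Then $u\le v$ on $\cQ$.
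\end{thm}

\begin{proof}
If not, there are $T,\sigma>0$ such that $u-v-\sigma/(T-t)$ has a positive
maximum on $\cO\times[0,T)$. Its maximum points form a compact subset of
$\OO\times(0,T)$. As in \cite{BM}, we regularize in time only, by setting
\[
u^\delta(x,t):=\max_{s\in[0,T]}\{u(x,s)-(t-s)^2/\delta\}.
\]
This function is Lipschitz in $t$ and decreases to $u$ as $\delta\to0$. On any
given compact subinterval of $(0,T)$, it is a subsolution for small $\delta$.
Fix $\delta$ so small that all maximum points of $u^\delta-v-\sigma/(T-t)$ lie
in $\OO\times I$, where $I$ is an open interval on which $u^\delta$ is a
subsolution. By Lemma \ref{lem:cone}, $u^\delta$ is Lipschitz continuous near
these points.

Now maximize $G(u^\delta(x,s),d(x,y))-v(y,t)-\theta(s,t)$, where
\[
G(z,r):=z-\frac{r^4}\ep,\qquad
\theta(s,t):=\frac{(s-t)^2}\ep+\frac\sigma{T-s} .
\]
As $\ep\to0$, the maximum points approach the previous ones and $d(x,y)\to0$.
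The quantities $q$, $\theta_s$ and $\theta_t$ stay bounded, because $u^\delta$ is
Lipschitz continuous. In Lemma \ref{lem:two} we have $\mu=1$ and
$\la D^2G\,\xi,\xi\ra=0$. Hence
\[
0\ge E(x,e_1,q,\theta_s)-E(y,e_2,q,-\theta_t)
\ge\nu(\theta_s+\theta_t)-Cd(x,y)
\]
with $\nu,C>0$ independent of $\ep$. Since $\theta_s+\theta_t\ge\sigma/T^2$, this
is a contradiction for small $\ep$.
\end{proof}

\subsection{Existence of Solutions}

\begin{proof}[Proof of Theorem {\rm\ref{thm:existence}}]
Uniqueness follows from Theorem \ref{thm:comparison}. Let $u_0$ be regular. For
$M$ large, $u_0-Mt$ is a subsolution and $u_0+Mt$ is a supersolution.

For (CD), take $K\ge1$ larger than the Lipschitz constant of $u_0$ on $\cO$, and
take $A\ge A_0$ large. By (A2) and (A3), for each $y\in\bO$ the functions
$u_0(y)+\omega(|x-y|)$ and $u_0(y)-\omega(|x-y|)$ are, respectively, a classical
supersolution and a classical subsolution in $\Om$. In this case we use the
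barriers
\begin{gather*}
\min\Bigl\{u_0(x)+Mt,\ \inf_{y\in\bO}\bigl(u_0(y)+\omega(|x-y|)\bigr)\Bigr\},\\
\max\Bigl\{u_0(x)-Mt,\ \sup_{y\in\bO}\bigl(u_0(y)-\omega(|x-y|)\bigr)\Bigr\}.
\end{gather*}
Both are continuous and equal $u_0$ at $t=0$ and on $\bO$.

In each case, Perron's method (see \cite{CIL,G}) and Theorem
\ref{thm:comparison} give a continuous solution $u$ between the barriers.
Comparing $u(\cdot,\cdot+s)$ with $u\pm Ms$ shows that $u$ is $M$-Lipschitz in
$t$. For (CP) and (CN), Lemma \ref{lem:cone} then gives the Lipschitz bound in
$x$. For (CD), the barriers give
\[
|u(x,t)-u(y,t)|\le\omega(|x-y|)
\]
whenever $x$ or $y$ lies on $\bO$. The first assertion of Lemma \ref{lem:cone}
extends this inequality to all $x,y\in\cO$.

Finally, a general $u_0\in C(\cO)$ is a uniform limit of regular data. By Theorem
\ref{thm:comparison} the corresponding solutions converge uniformly on $\cQ$, and
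their limit is the required solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJK} G. Akagi, P. Juutinen and R. Kajikiya,
\emph{Asymptotic behavior of viscosity solutions for a degenerate parabolic
equation associated with the infinity-Laplacian}, Math. Ann. 343 (2009),
921--953.

\bibitem{APSS} T. Antunovi\'c, Y. Peres, S. Sheffield and S. Somersille,
\emph{Tug-of-war and infinity Laplace equation with vanishing Neumann boundary
condition}, Comm. Partial Differential Equations 37 (2012), 1839--1869.

\bibitem{AS} S. N. Armstrong and C. K. Smart,
\emph{A finite difference approach to the infinity Laplace equation and
tug-of-war games}, Trans. Amer. Math. Soc. 364 (2012), 595--636.

\bibitem{BIM} G. Barles, H. Ishii and H. Mitake,
\emph{A new PDE approach to the large time asymptotics of solutions of
Hamilton-Jacobi equations}, Bull. Math. Sci. 3 (2013), 363--388.

\bibitem{BM} G. Barles and H. Mitake,
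\emph{A PDE approach to large-time asymptotics for boundary-value problems for
nonconvex Hamilton-Jacobi equations}, Comm. Partial Differential Equations 37
(2012), 136--168.

\bibitem{BS1} G. Barles and P. E. Souganidis,
\emph{On the large time behavior of solutions of Hamilton-Jacobi equations},
SIAM J. Math. Anal. 31 (2000), 925--939.

\bibitem{BS2} G. Barles and P. E. Souganidis,
\emph{Space-time periodic solutions and long-time behavior of solutions to
quasi-linear parabolic equations}, SIAM J. Math. Anal. 32 (2001), 1311--1323.

\bibitem{BZ} E. Bayraktar and A. Zitridis,
\emph{Long-time behavior of first-order Hamilton-Jacobi equations in the
Wasserstein space}, arXiv:2611.01479.

\bibitem{BC} P. B\'enilan and M. G. Crandall,
\emph{Regularizing effects of homogeneous evolution equations}, in:
Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{CGMT} F. Cagnetti, D. Gomes, H. Mitake and H. V. Tran,
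\emph{A new method for large time behavior of degenerate viscous Hamilton-Jacobi
equations with convex Hamiltonians}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 32 (2015), 183--200.

\bibitem{CEG} M. G. Crandall, L. C. Evans and R. F. Gariepy,
\emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var.
Partial Differential Equations 13 (2001), 123--139.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions,
\emph{User's guide to viscosity solutions of second order partial differential
equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{CF} G. Crasta and I. Fragal\`a,
\emph{On the Dirichlet and Serrin problems for the inhomogeneous infinity
Laplacian in convex domains: regularity and geometric results}, Arch. Ration.
Mech. Anal. 218 (2015), 1577--1607.

\bibitem{DL} F. Da Lio,
\emph{Large time behavior of solutions to parabolic equations with Neumann
boundary conditions}, J. Math. Anal. Appl. 339 (2008), 384--398.

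\bibitem{DS} A. Davini and A. Siconolfi,
\emph{A generalized dynamical approach to the large time behavior of solutions
of Hamilton-Jacobi equations}, SIAM J. Math. Anal. 38 (2006), 478--502.

\bibitem{F} A. Fathi,
\emph{Sur la convergence du semi-groupe de Lax-Oleinik}, C. R. Acad. Sci. Paris
S\'er. I Math. 327 (1998), 267--270.

\bibitem{G} Y. Giga,
\emph{Surface Evolution Equations. A Level Set Approach}, Birkh\"auser, 2006.

\bibitem{GMT} Y. Giga, H. Mitake and H. V. Tran,
\emph{Remarks on large time behavior of level-set mean curvature flow equations
with driving and source terms}, Discrete Contin. Dyn. Syst. Ser. B 25 (2020),
3983--3999.

\bibitem{IL} H. Ishii and P.-L. Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic partial
differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{J} P. Juutinen,
\emph{Principal eigenvalue of a very badly degenerate operator and
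applications}, J. Differential Equations 236 (2007), 532--550.

\bibitem{JK} P. Juutinen and B. Kawohl,
\emph{On the evolution governed by the infinity Laplacian}, Math. Ann. 335
(2006), 819--851.

\bibitem{LS} P. Lauren\c{c}ot and C. Stinner,
\emph{Refined asymptotics for the infinite heat equation with homogeneous
Dirichlet boundary conditions}, Comm. Partial Differential Equations 36 (2011),
532--546.

\bibitem{LN} O. Ley and V. D. Nguyen,
\emph{Large time behavior for some nonlinear degenerate parabolic equations},
J. Math. Pures Appl. 102 (2014), 293--314.

\bibitem{NR} G. Namah and J.-M. Roquejoffre,
\emph{Remarks on the long time behaviour of the solutions of Hamilton-Jacobi
equations}, Comm. Partial Differential Equations 24 (1999), 883--893.

\bibitem{P} S. Patrizi,
\emph{The principal eigenvalue of the $\infty$-Laplacian with the Neumann
boundary condition}, ESAIM Control Optim. Calc. Var. 17 (2011), 575--601.

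\bibitem{PPS} Y. Peres, G. Pete and S. Somersille,
\emph{Biased tug-of-war, the biased infinity Laplacian, and comparison with
exponential cones}, Calc. Var. Partial Differential Equations 38 (2010),
541--564.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson,
\emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009),
167--210.

\bibitem{PV} M. Portilheiro and J. L. V\'azquez,
\emph{Degenerate homogeneous parabolic equations associated with the
infinity-Laplacian}, Calc. Var. Partial Differential Equations 46 (2013),
705--724.

\end{thebibliography}

\end{document}
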